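\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rema}[teo]{Remark}
\newcommand{\co}{{\cal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\rH}{{\rm H}}
\newcommand{\ov}{\overline}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Approximate representations of finite groups\\ in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field of odd characteristic $p$. We prove that a finite group is not ultrametrically stable over $k[[t]]$ if one of its elements acts by a non-trivial scalar on a subgroup $(\Z/p\Z)^2$. Thus instability occurs already in $p$-rank two. We determine which finite Coxeter groups, alternating groups and finite general linear groups of characteristic $p$ are stable.
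\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, let $\co=k[[t]]$, and let $G$ be a finite group. For given $n$ and $N$, Greenberg's theorem \cite{gr} provides an integer $M$ such that every homomorphism $G\to\GL_n(\co/t^M)$ agrees modulo $t^N$ with a homomorphism $G\to\GL_n(\co)$. The group $G$ is called {\em stable} if $M$ can be chosen independently of $n$. In this paper we prove the following, for $p$ odd:
\begin{itemize}
\item[(i)] $G$ is not stable if some element of $G$ normalizes a subgroup $E\simeq(\Z/p\Z)^2$ and acts on it by a scalar other than $1$. Stability then fails for $N=2$;
\item[(ii)] a finite Coxeter group, an alternating group, or a group $\GL_n(\F_q)$ with $q$ a power of $p$, is stable if and only if its Sylow $p$-subgroups are cyclic;
\item[(iii)] the product of two stable finite groups need not be stable.
\end{itemize}
For instance, the symmetric group $S_n$ is stable if and only if $n<2p$. The smallest group covered by (i) is $(\Z/3\Z)^2\rtimes\{\pm1\}$, of order $18$. The value $N=2$ is the least possible, since every representation over $k$ has a constant lifting.

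This notion of stability was introduced by Fournier-Facio \cite{ff}, for the valuation ring of any non-archimedean local field, as an ultrametric analogue of Ulam stability. He proved that in characteristic zero all finite groups are stable. In characteristic $p$, averaging handles the groups of order prime to $p$, and he also treated $\Z/2\Z$ for $p=2$. The stability of general finite groups was left open (\cite{ff} Section 7.4), and the problem is recorded again in \cite{gagta} Section 3.

Statement (i) shows that his theorem fails over every local field of odd characteristic, and (ii) solves the problem for three families of groups. We do not obtain a classification of all stable finite groups. In particular, the criterion in (i) says nothing about $p$-groups, nor about $p=2$.

We now outline the argument. An approximate homomorphism $\varphi:U\to U'$ between two $\co[x]$-modules can contain a non-zero multiple of a cyclic vector of $U'[1/t]$ in its image, although the rank of $U'$ exceeds that of $U$. This is impossible for a true homomorphism. We transport $\varphi$ to representations of the group $H$ of elements acting on $E$ by scalars, using a family of periodic modules with parameter $x$. The result is a representation $V$ of $H$ over $\co/t^M$.

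A lifting $L$ of $V/t^2V$ has no reason to carry an action of $x$. However, a ratio of two cohomology classes acts on the coinvariants $L_H$, and modulo $t^2$ it is a non-constant function of $x$. This forces $L_H$ to be a torsion module. Then $L[1/t]$ has too few generators for its dimension. The non-trivial scalar serves to keep the contributions of $U$ and $U'$ to homology apart. Finally, we pass from $H$ to $G$ by induction.

The periodic modules come from Carlson's cyclic shifted subgroups \cite{ca}. The idea of inducing a module supported on a generic line from the stabilizer of that line is due to Benson \cite{be}. The positive half of (ii) is elementary and is proved in the Appendix. It uses triangular forms, as in the lifting of nilpotent elements of $C^*$-algebras \cite{op}.

\tableofcontents

\vspace{5mm}

\noindent{\it Notation.}\ We put $K=k((t))$. Unadorned tensor products are over $k$. A representation of $G$ over a commutative ring $R$ is an $RG$-module that is free of finite rank over $R$. For an $\co$-module $V$, we put $\ov V=V/tV$. A representation over $\co/t^N$ {\em lifts} if it is isomorphic to $L/t^NL$ for a representation $L$ over $\co$. The coinvariants of an $H$-module $V$ are denoted by $V_H$.

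\section{Lifting of direct summands}

\begin{defi}
A finite group $G$ is stable if for every $N\geq1$ there exists $M\geq N$ such that $V/t^NV$ lifts for every representation $V$ of $G$ over $\co/t^M$.
\end{defi}
This agrees with the definition of the Introduction, because the map $\GL_n(\co)\to\GL_n(\co/t^N)$ is surjective.

\begin{prop}\label{split}
Let $V$ and $W$ be representations of a finite group $G$ over $\co/t^N$ such that
\[
\Ext^1_{kG}(\ov V,\ov W)=\Ext^1_{kG}(\ov W,\ov V)=0.
\]
If $V\oplus W$ lifts, then $V$ lifts.
\end{prop}
\begin{pf}
Write a lifting $\rho$ of $V\oplus W$ in block form, so that it is block diagonal modulo $t^N$. Suppose that it is block diagonal modulo $t^j$, with $j\geq N$. Divide the two off-diagonal blocks by $t^j$ and reduce modulo $t$. We obtain $1$-cocycles with values in $\Hom_k(\ov V,\ov W)$ and $\Hom_k(\ov W,\ov V)$, which are coboundaries by assumption. Hence the conjugate of $\rho$ by a suitable matrix $1+t^jC$ is block diagonal modulo $t^{j+1}$. The product of these matrices converges and is congruent to $1$ modulo $t^N$. In the limit, the first diagonal block lifts $V$.
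\end{pf}

\begin{rema}{\rm
Some assumption on $W$ is needed. Indeed, let $V$ be any representation over $\co/t^{2N}$, let $F\to V$ be a surjection from a free $\co G$-module of finite rank, and let $L$ be the kernel of $F\to V/t^NV$. Multiplication by $t^N$ induces a map $V/t^NV=F/L\to L/t^NL$. The map $L\to t^NV\simeq V/t^NV$ gives a left inverse. Thus $V/t^NV$ is always a direct summand of a representation that lifts (cf.\ \cite{ads}).}
\end{rema}

\section{The main constructions}\label{mc}

\begin{teo}\label{main}
Let $G$ be a finite group with a subgroup $E\simeq(\Z/p\Z)^2$. Assume that there exist $g\in G$ and $a\in\F_p^\times-\{1\}$ such that $gvg^{-1}=v^a$ for all $v\in E$. Then, for every $M\geq2$, there exists a representation of $G$ over $\co/t^M$ whose reduction modulo $t^2$ does not lift. Its rank can be taken at most $CM$, where $C$ depends only on $G$.
\end{teo}

\begin{cor}\label{class}
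Assume that $p$ is odd. Let $G$ be a finite Coxeter group, an alternating group, or $\GL_n(\F_q)$ with $q$ a power of $p$. Then $G$ is stable if and only if its Sylow $p$-subgroups are cyclic. In particular, $S_p$ is stable and $S_p\times S_p$ is not.
\end{cor}

Both statements are proved in Subsection \ref{proofs}. Until then, $G$ and $E$ are as in Theorem \ref{main}.

\subsection{A family of periodic modules}

Let $H$ be the subgroup of $N_G(E)$ of elements acting on $E$ by scalars, and let $\chi:H\to\F_p^\times$ be the corresponding character. It is trivial on $E$, and its order $e$ is at least $2$.

Let $J$ be the radical of $\F_pE$. The group $H$ acts on $J$ through $\chi(H)$, which has order prime to $p$, and it acts on $J/J^2\simeq E$ by $\chi$. So we can choose $X,Y\in J$, lifting a basis of $J/J^2$, with
\[
hXh^{-1}=\chi(h)X,\qquad hYh^{-1}=\chi(h)Y\qquad(h\in H).
\]
We have $kE=k[X,Y]/(X^p,Y^p)$. The same holds for any pair of elements of the radical of $kE$ that are independent modulo its square.

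Let $x$ be a variable, and put
\[
Z=Y-xX,\qquad B=k[x][Z]/(Z^p)\subset k[x]E .
\]
Then $k[x]E=B[X]/(X^p)$. Hence $k[x]H$ is free over $B$ on either side. Moreover, $Z^jk[x]H=k[x]HZ^j$ for all $j$.

Let $P$ be the projective cover of the trivial $kH$-module. It is free over $kE$, and we write $\dim P=p\delta$. The twist $P(j)=\chi^j\otimes P$ is the projective cover of $\chi^j$, and $P(j+p-1)=P(j)$. For a $k[x]$-module $U$, multiplication by $Z$ is an $H$-linear map $U\otimes P(j+1)\to U\otimes P(j)$. As a $B$-module, $U\otimes P$ is the sum of $\delta$ copies of $U[Z]/(Z^p)$. Therefore the sequence
\begin{equation}\label{res}
\cdots\xrightarrow{Z^{p-1}}U\otimes P(1)\xrightarrow{\ Z\ }U\otimes P(0)\xrightarrow{Z^{p-1}}U\otimes P(0)\xrightarrow{\ Z\ }U\otimes P(-1)
\end{equation}
is exact. We denote by $S(U)$ the cokernel of the last map and by $T(U)$ the cokernel of the preceding one. They fit in an exact sequence of $k[x]H$-modules
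\begin{equation}\label{ST}
0\longrightarrow T(U)\longrightarrow U\otimes P(-1)\longrightarrow S(U)\longrightarrow0 .
\end{equation}
The functors $S$ and $T$ have the following properties:
\begin{itemize}
\item[(a)] as $k[x]$-modules, $S(U)\simeq U^{\delta}$ and $T(U)\simeq U^{(p-1)\delta}$, functorially in $U$. In particular, $S$ and $T$ are exact;
\item[(b)] $S(U)$ and $T(U)$ are direct summands of $k[x]H\otimes_BU[Z]/(Z^j)$, for $j=1$ and $j=p-1$ respectively.
\end{itemize}
Property (b) holds because $P(-1)$ and $P(0)$ are direct summands of $kH$.

The $B$-module $k[x]$ has a free resolution with all terms equal to $B$ and differentials $Z,Z^{p-1},Z,\dots$. Thus $\Ext_B^{\rm ev}(k[x],k[x])=k[x][u]$, where $u$ is the shift of this resolution by two degrees. Extension of scalars to $k[x]$, followed by restriction to $B$, sends $\theta\in\rH^{2d}(H,\F_p)$ to an element $r_\theta(x)u^d$, with $r_\theta\in\F_p[x]$.

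\begin{lem}\label{classes}
There exist a positive multiple $d$ of $e$ and classes $\zeta,\xi\in\rH^{2d}(H,\F_p)$ such that $r_\zeta\neq0$ and $r_\xi/r_\zeta$ is not constant.
\end{lem}
\begin{pf}
We may take $k=\F_p$. The ring homomorphism $\rH^{\rm ev}(H,k)\to k[x][u]$ factors through $\rH^{\rm ev}(E,k)$. Let $\alpha,\beta\in\rH^2(E,k)$ be the inverse images of the periodicity classes under the projections of $kE$ onto $k[X]/(X^p)$ and $k[Y]/(Y^p)$. These projections send $Z$ to $-xX$ and to $Y$. Comparing the periodic resolutions, we see that $\alpha$ maps to $-x^pu$ and $\beta$ maps to $u$. So the image of $\rH^{\rm ev}(E,k)$ has transcendence degree two.

By the finite generation theorem of Evens and Venkov \cite{ev}, $\rH^*(E,k)$ is a finite module over the noetherian ring $\rH^{\rm ev}(H,k)$. Hence the image of $\rH^{\rm ev}(H,k)$ also has transcendence degree two, and one of its homogeneous components has dimension at least two. We take two classes with independent images in this component and raise them to the power $e$.
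\end{pf}

\subsection{The approximate representations}\label{constr}

We fix $d,\zeta,\xi$ as in Lemma \ref{classes}, and put $r=r_\xi/r_\zeta$. We also fix $\lambda\in\ov{\F}_p$ such that $r_\zeta(\lambda)\neq0$ and $[\F_p(\lambda):\F_p]$ is a prime number $\ell>p^3$. Let $s\geq1$ be the order of vanishing of $r(x)-r(\lambda)$ at $\lambda$, and let $c\neq0$ be the leading coefficient. In this subsection and in Section \ref{hom}, we assume that $\lambda\in k$.

Let $M\geq2$, and let $m$ be the least integer with $m>M$ and $p^{m/2}\geq s$. Let $w$ be a generator of $\F_{p^m}^\times$. The order of $w^s$ is at least $(p^m-1)/s>p^{m/2}-1$, so $\F_p[w^s]=\F_{p^m}$. We define
\[
U=\co[x]/\big((x-\lambda)^{sM}\big),\qquad
U'=\F_{p^m}\otimes_{\F_p}\co[\tau]/(\tau^s-t),
\]
and let $x$ act on the ring $U'$ as multiplication by $x'=\lambda+\tau w$. The $\co$-modules $U$ and $U'$ are free, of ranks $sM$ and $sm$. In $U'$ we have
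\begin{equation}\label{z}
r(x')=r(\lambda)+tz,\qquad z\equiv cw^s\pmod\tau .
\end{equation}
Since $(x'-\lambda)^{sM}\in t^MU'$, there is an $\co[x]$-linear map
\[
\varphi:U/t^MU\longrightarrow U'/t^MU',\qquad f(x)\longmapsto t\,f(x').
\]
Let $V$ be the push-out along $T(\varphi)$ of the extension (\ref{ST}) for $U/t^MU$:
\begin{equation}\label{V}
0\longrightarrow T(U'/t^MU')\longrightarrow V\longrightarrow S(U/t^MU)\longrightarrow0 .
\end{equation}
By (a), $V$ is a representation of $H$ over $\co/t^M$, and
\begin{equation}\label{rank}
{\rm rank}\,V=s\delta\big(M+(p-1)m\big)>sM\dim P .
\end{equation}
For $j\leq M$, the module $V/t^jV$ is the analogous push-out for $\varphi$ modulo $t^j$. As $\varphi$ vanishes modulo $t$, we have
\begin{equation}\label{Vbar}
\ov V\simeq S(\ov U)\oplus T(\ov{U'}).
\end{equation}

\begin{teo}\label{local}
The representation $V/t^2V$ of $H$ does not lift.
\end{teo}

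\section{Operators on coinvariants}\label{hom}

For a $kH$-module $Q$, we write $\rH_i(Q)=\Tor_i^{kH}(k,Q)$. A class of degree $2d$ in $\rH^*(H,k)$ defines maps $\rH_{i+2d}(Q)\to\rH_i(Q)$ through the first variable. These maps are functorial in $Q$ and commute with connecting homomorphisms.

\begin{lem}\label{period}
Let $A$ be a $k[x]$-module on which $r_\zeta(x)$ is invertible, and let $Q$ be $S(A)$ or $T(A)$.
\begin{itemize}
\item[{\rm i)}] We have $(A\otimes P(-1))_H=0$, $T(A)_H=A$ and $\rH_{2d-1}(Q)=0$.
\item[{\rm ii)}] For every $i\geq0$, the map $\zeta:\rH_{i+2d}(Q)\to\rH_i(Q)$ is bijective, and $\xi\zeta^{-1}$ is multiplication by $r(x)$.
\end{itemize}
\end{lem}
\begin{pf}
i) The space $P(j)_H$ is $k$ if $e$ divides $j$, and is zero otherwise. Since $e\geq2$ and $Z$ acts by zero on coinvariants, the first two assertions follow. The sequence (\ref{res}) gives projective resolutions of both $S(A)$ and $T(A)$ over $kH$. In both, the term of degree $2d-1$ is $A\otimes P(d-1)$. Its coinvariants vanish because $e$ divides $d$.

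ii) By (b), we may replace $Q$ by $k[x]H\otimes_BQ_0$, where $Q_0=A[Z]/(Z^j)$ and $1\leq j\leq p-1$. By flat change of rings,
\[
\rH_i(Q)=\Tor_i^{k[x]H}(k[x],Q)=\Tor_i^B(k[x],Q_0),
\]
and a class $\theta$ of degree $2d$ acts on the right hand side as $r_\theta(x)u^d$. The periodic resolution shows that $u:\Tor_{i+2}\to\Tor_i$ is bijective for $i\geq1$. It is also bijective for $i=0$: since $Z^{p-1}Q_0=0$, both groups are $Q_0/ZQ_0$. The assertion follows.
\end{pf}

Taking coinvariants in the push-out that defines $V$, we get from i)
\begin{equation}\label{coinv}
(V/t^2V)_H=U'/\big(t^2U'+t\,\co[x']\big).
\end{equation}

\begin{prop}\label{operator}
Let $L$ be a lifting of $V/t^2V$. There exists an $\co$-linear endomorphism $y$ of $L_H$ that induces multiplication by $r(x')$ on the module $L_H/t^2L_H$ described in $(\ref{coinv})$.
\end{prop}
\begin{pf}
Put $L_j=L/t^jL$. The element $x-\lambda$ is nilpotent on $\ov U$ and on $U'/t^2U'$, so Lemma \ref{period} applies to these modules and to $\ov{U'}$. By (\ref{Vbar}), we have $\rH_{2d-1}(L_1)=0$. By d\'evissage, $\rH_{2d-1}(L_j)=0$ for all $j$. The exact sequence $0\to L_j\stackrel{t}{\to}L_{j+1}\to L_1\to0$ then gives a commutative diagram with exact rows
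\[
\begin{array}{ccccccccc}
\rH_{2d+1}(L_1)&\to&\rH_{2d}(L_j)&\to&\rH_{2d}(L_{j+1})&\to&\rH_{2d}(L_1)&\to&0\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\rH_1(L_1)&\to&\rH_0(L_j)&\to&\rH_0(L_{j+1})&\to&\rH_0(L_1)&\to&0
\end{array}
\]
whose vertical maps are given by $\zeta$. The outer two are bijective by Lemma \ref{period} ii). By the five lemma and induction, $\zeta:\rH_{2d}(L_j)\to\rH_0(L_j)$ is bijective for every $j$.

The endomorphisms $\xi\zeta^{-1}$ of $\rH_0(L_j)=L_H/t^jL_H$ are $\co$-linear and compatible as $j$ varies. Since $L_H$ is a finite $\co$-module, they define an endomorphism $y$ of $L_H$. The inclusion $T(U'/t^2U')\to L_2$ induces on coinvariants the projection of $U'/t^2U'$ onto (\ref{coinv}). By functoriality and Lemma \ref{period} ii), this projection carries multiplication by $r(x')$ to $y$.
\end{pf}

\begin{prop}\label{torsion}
Let $L$ be a lifting of $V/t^2V$. Then $L_H$ is a torsion $\co$-module.
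\end{prop}
\begin{pf}
Let $F$ be the quotient of $L_H$ by its torsion submodule. It is a finite free $\co$-module, on which $y$ acts. By (\ref{coinv}), we have a surjection $q:U'\to F/t^2F$ that vanishes on $t\,\co[x']$. Let $\ov q:\ov{U'}\to\ov F$ be its reduction. Since $F$ is free, an element of $F/t^2F$ killed by $t$ has image zero in $\ov F$. Hence
\begin{equation}\label{kill}
\ov q\big((\tau w)^j\big)=0\qquad\mbox{for all }j\geq0 .
\end{equation}

By (\ref{z}) and Proposition \ref{operator}, we have $(y-r(\lambda))q(v)=t\,q(zv)$ for $v\in U'$. As $q$ is surjective, there is an endomorphism $z_0$ of $F$ with $y-r(\lambda)=tz_0$. Then $z_0q(v)-q(zv)$ is killed by $t$, so $z_0\ov q(v)=\ov q(zv)$. Thus the kernel of $\ov q$ is stable under $z$. With (\ref{kill}), this shows that the kernel contains the subalgebra $R=k[z,\tau w]$ of $\ov{U'}$.

By (\ref{z}) and the choice of $w$, the algebra $R$ maps onto $U'/\tau U'=\F_{p^m}\otimes_{\F_p}k$. Since $w$ is a unit, $(\tau w)^jR$ maps onto $\tau^jU'/\tau^{j+1}U'$ for $0\leq j<s$. Therefore $R=\ov{U'}$. It follows that $\ov q=0$, and hence $F=0$.
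\end{pf}

\noindent{\it Proof of Theorem} \ref{local}.\
Suppose that $L$ lifts $V/t^2V$. By (\ref{Vbar}), $\ov L$ is a quotient of $P(-1)^{sM}\oplus P^{sm}$. By projectivity and Nakayama's lemma, we obtain a surjection of $KH$-modules
\[
(K\otimes P(-1))^{sM}\oplus(K\otimes P)^{sm}\longrightarrow L[1/t].
\]
Let $Q$ be the cokernel of its restriction to the first summand. Then $Q$ is a quotient of $(K\otimes P)^{sm}$, and $K\otimes P$ is the projective cover of the trivial $KH$-module. So, if $Q$ were non-zero, $L[1/t]$ would have a non-zero trivial quotient. Proposition \ref{torsion} excludes this. Hence the rank of $L$ is at most $sM\dim P$, which contradicts (\ref{rank}). \hfill$\Box$

\section{Induction and restriction of scalars}

The field $k$ is again arbitrary. Let $k'=k(\lambda)$, $\co'=k'[[t]]$ and $\Gamma={\rm Gal}(k'/k)$. For $\mu\in k'$ and $1\leq j\leq p-1$, we put
\[
Z_\mu=Y-\mu X,\qquad Q_{\mu,j}=k'E/(Z_\mu^j).
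\]
We denote by $B_\lambda$ the subalgebra $k'[Z_\lambda]$ of $k'E$. It is local and self-injective.

\begin{lem}\label{generic}
Let $\sigma\in\Gamma$ and $g\in G$, with $\sigma\neq1$ or $g\notin H$. Then the Mackey summand
\[
\Ind_{E\cap gEg^{-1}}^E\big({}^gQ_{\sigma\lambda,j}\big)
\]
of the restriction of $\Ind_E^GQ_{\sigma\lambda,j}$ to $E$ is free over $B_\lambda$.
\end{lem}
\begin{pf}
Put $\mu=\sigma\lambda$. Suppose first that $g$ does not normalize $E$, so that $E\cap gEg^{-1}$ has order at most $p$. For $v\in E-\{1\}$, the elements $v-1$ and $Z_\mu$ are independent modulo the square of the radical, because $\mu\notin\F_p$. So $Q_{\mu,j}$ is free over $k'\langle v\rangle$. The induced module is therefore free over $k'E$, and hence over $B_\lambda$.

Suppose now that $g$ normalizes $E$. The module is then $k'E/(gZ_\mu g^{-1})^j$. It is enough to show that $gZ_\mu g^{-1}$ and $Z_\lambda$ are independent modulo the square of the radical. The element $g$ acts on the projective line of $J/J^2$ by some $\gamma\in{\rm PGL}_2(\F_p)$, and $\gamma=1$ if and only if $g\in H$. Dependence means that $\gamma(\sigma\lambda)=\lambda$.

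Assume this equality, and let $n<p^3$ be the order of $\gamma$. Since $\gamma$ and $\sigma$ commute, we have $\sigma^n\lambda=\lambda$. The order of $\sigma$ divides the prime $\ell>n$, so $\sigma=1$. A fixed point of a non-trivial $\gamma$ has degree at most two over $\F_p$, so $\gamma=1$. This contradicts the assumption.
\end{pf}

\begin{prop}\label{induce}
Let $V$ be the representation of $H$ over $\co'/t^M$ constructed in Subsection $\ref{constr}$. Let $\widetilde V$ be $\Ind_H^GV$, regarded as a representation over $\co/t^M$. Then $\widetilde V/t^2\widetilde V$ does not lift.
\end{prop}
\begin{pf}
We have $\co'\otimes_\co\widetilde V=\bigoplus_{\sigma\in\Gamma}\Ind_H^G({}^\sigma V)$. Its restriction to $H$ is $V\oplus W$, where $W$ is the sum of the terms indexed by the pairs $(\sigma,HgH)\neq(1,H)$. By Proposition \ref{split} over $\co'$ and Theorem \ref{local}, it is enough to prove that
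\begin{equation}\label{ext}
\Ext^1_{k'H}(\ov V,\ov W)=\Ext^1_{k'H}(\ov W,\ov V)=0 .
\end{equation}

The $k'[x]$-modules $\ov U$ and $\ov{U'}$ are successive extensions of copies of $k'[x]/(x-\lambda)$. By (a), (b) and (\ref{Vbar}), $\ov V$ is thus a successive extension of direct summands of the modules $\Ind_E^HQ_{\lambda,j}$. Likewise, ${}^\sigma\ov V$ is a successive extension of direct summands of the modules $\Ind_E^HQ_{\sigma\lambda,j}$. The terms of the Mackey decomposition are exact functors. So the restriction of $\ov W$ to $E$ is a successive extension of direct summands of sums of the modules in Lemma \ref{generic}. It follows that $\ov W$ is both projective and injective over $B_\lambda$.

The module $Q_{\lambda,j}=k'[X]/(X^p)\otimes_{k'}B_\lambda/(Z_\lambda^j)$ is both induced and coinduced from $B_\lambda$, because $k'[X]/(X^p)$ is self-dual. Hence so is $\Ind_E^HQ_{\lambda,j}$. As $k'H$ is free over $B_\lambda$ on either side, Shapiro's lemma shows that the groups $\Ext^1$ between this module and $\ov W$ vanish in both directions. This proves (\ref{ext}).
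\end{pf}

\subsection{Proofs of \ref{main} and \ref{class}}\label{proofs}

The first assertion of Theorem \ref{main} follows from Proposition \ref{induce}. By (\ref{rank}), the rank of $\widetilde V$ is at most $\ell\,[G:H]\,s\delta pm$. The numbers $\ell$, $s$ and $\delta$ are independent of $k$ and $M$, and $m\leq M+2s$. This gives the second assertion. \hfill$\Box$

\medskip

For Corollary \ref{class}, we check that each of the groups satisfies one of the following conditions:
\begin{itemize}
\item[1)] it has a subgroup $(\Z/p\Z)^2$ on which some element acts by inversion;
\item[2)] a Sylow $p$-subgroup has order at most $p$, or is cyclic and normal.
\end{itemize}
In case 1), the Sylow $p$-subgroups are not cyclic, and the group is not stable by Theorem \ref{main}. In case 2), it is stable by Proposition \ref{cyclic}.

The groups $A_n$ and $S_n$ satisfy 2) if $n<2p$. If $n\geq2p$, two disjoint $p$-cycles are simultaneously inverted by a product of $p-1$ transpositions. This permutation is even, so 1) holds.

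The group $\GL_n(\F_q)$ satisfies 2) if $n=1$ or $(n,q)=(2,p)$. Otherwise, consider the unipotent matrices that differ from the identity only in the first row. They form a group $\F_q^{n-1}$, which contains $(\Z/p\Z)^2$ and is inverted by ${\rm diag}(-1,1,\dots,1)$.

Every element of a finite Coxeter group is conjugate to its inverse (\cite{gp} Section 3.2). So 1) holds for any group that contains a product of two finite Coxeter groups whose orders are divisible by $p$. We may therefore assume that exactly one irreducible factor of the Coxeter group $G$ has order divisible by $p$. If this factor is dihedral, or if $p^2$ does not divide its order, then 2) holds. By the classification, the remaining possibilities are:
\begin{itemize}
\item type $A_{n-1}$, $B_n$ or $D_n$ with $n\geq2p$, which contains $S_p\times S_p$;
\item $p=3$ and type $E_6$, $E_7$, $E_8$, $F_4$ or $H_4$, which contains a reflection subgroup of type $A_2\times A_2$;
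\item $p=5$ and type $E_8$ or $H_4$, which contains a reflection subgroup of type $A_4\times A_4$ or $I_2(5)\times I_2(5)$ respectively.
\end{itemize}
All of them satisfy 1). \hfill$\Box$

\appendix

\section{Lifting nilpotent operators}

Let $D$ be a finite group of order prime to $p$, let $\psi:D\to\F_p^\times$ be a character, and let $L$ be a representation of $D$ over $\co$. We call an endomorphism $Y$ of $L$ {\em equivariant} if $hYh^{-1}=\psi(h)Y$ for all $h\in D$.

\begin{lem}\label{nilp}
Let $i,N\geq1$, and let $Y$ be an equivariant endomorphism of $L$ with $Y^i\equiv0$ modulo $t^{2^{i-1}N}$. There exists an equivariant $Y'$ such that $Y'\equiv Y$ modulo $t^N$ and $Y'^i=0$.
\end{lem}
\begin{pf}
For $i=1$, take $Y'=0$. Let $i\geq2$, and put $a=2^{i-2}N$. The ring $\co D$ is a product of matrix rings over unramified extensions of $\co$. We apply the theory of elementary divisors to the submodule $Y^{i-1}L$ of $L$. It gives a decomposition $L=L_0\oplus L_1$ of $\co D$-modules with
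\[
t^aL_0\subset Y^{i-1}L\subset L_0+t^aL .
\]
The first inclusion gives $t^aYL_0\subset t^{2a}L$, so $YL_0\subset t^aL$. Hence
\[
Y\equiv\begin{pmatrix}0&Y_0\\0&Y_1\end{pmatrix}\pmod{t^a},
\]
where $Y_0$ and $Y_1$ are the corresponding blocks of $Y$. The second inclusion gives $Y_1^{i-1}\equiv0$ modulo $t^a$. By induction, there is an equivariant $Y_1'$ with $Y_1'\equiv Y_1$ modulo $t^N$ and $(Y_1')^{i-1}=0$. We obtain $Y'$ by replacing $Y_1$ with $Y_1'$ in the displayed matrix.
\end{pf}

\begin{prop}\label{cyclic}
Let $G$ be a finite group with a cyclic Sylow $p$-subgroup $C$, such that $C\cap gCg^{-1}=1$ for all $g\notin N_G(C)$. Then $G$ is stable, and one may take $M=2^{|C|-1}N$.
\end{prop}
\begin{pf}
Let $V$ be a representation of $G$ over $\co/t^M$. By the Schur--Zassenhaus theorem, $G_0=N_G(C)$ is a semi-direct product $C\rtimes D$, with $|D|$ prime to $p$. By complete reducibility, we can write $\F_pC=\F_p[Y]/(Y^{|C|})$, where $D$ acts on $Y$ by a character $\psi$. The restriction of $V$ to $D$ lifts, since $kD$ is semi-simple. By averaging, the operator $Y$ lifts to an equivariant endomorphism. Lemma \ref{nilp} then shows that the restriction of $V/t^NV$ to $G_0$ has a lifting $L$.

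The index of $G_0$ is prime to $p$, so $k[G/G_0]=k\oplus Q$ for a $kG$-module $Q$. By assumption, $C$ acts freely on the non-trivial cosets. Hence $Q$ is free over $kC$, and so projective over $kG$. Now $\Ind_{G_0}^GL$ lifts
\[
(V/t^NV)\otimes k[G/G_0]=(V/t^NV)\oplus\big((V/t^NV)\otimes Q\big).
\]
The $kG$-module $\ov V\otimes Q$ is projective and injective. By Proposition \ref{split}, $V/t^NV$ lifts.
\end{pf}

\end{document}
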